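\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Optimal bounds for stabilizers of free $F_N$-trees]
{Optimal bounds for stabilizers of $\mathbb R$-trees with free isometric actions of $F_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\def\phi{\varphi}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\cvn}{\mathrm{cv}_N}
\newcommand{\cvnbar}{\overline{\mathrm{cv}}_N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inv}{^{-1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\begin{abstract}
Kapovich and Lustig proved that the $\Out(F_N)$-stabilizer of the projective class of a free minimal $F_N$-tree has a cyclic subgroup of index at most $2^NN!$. We find the optimal index, in every rank $N\ge3$, for trees with dense orbits; these include all free trees with infinite stabilizer. It is $2^kk!$ with $k=\fl{(N-3)/2}$, except for $N=3,4,5,6,8$, where it is $2,4,6,8,32$.

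The same number is the largest order of a finite subgroup of $\Out(F_N)$ normalized by an atoroidal automorphism. For the forward limit tree of an atoroidal iwip the index is at most $\frac32(N-1)$, and this is attained whenever $N\equiv1\pmod4$.
\end{abstract}

\maketitle

\section{Introduction}

A finite group of mapping classes of a closed hyperbolic surface has order at most linear in the genus. Free groups are much more symmetric. For $N\ge3$ the largest finite subgroups of $\Out(F_N)$ have order $2^NN!$, by a theorem of Wang and Zimmermann \cite{WZ}, and this order is realized by the symmetries of a rose, a point of Outer space. We determine how much symmetry survives at the free points of the boundary that have dense orbits.

Let $T$ be an $\R$-tree with a minimal free isometric action of $F_N$. Write $\Stab([T])\le\Out(F_N)$ for the stabilizer of its projective class, and $P_T$ for the subgroup that preserves the metric. Kapovich and Lustig \cite{KL} proved that $P_T$ is finite, that $\Stab([T])$ is $P_T$ or $P_T\rtimes\Z$, and that in the second case $T$ has dense orbits. They deduced from \cite{WZ} that $\Stab([T])$ has a cyclic subgroup of index at most $2^NN!$. If the stabilizer is infinite, the least index of a cyclic subgroup is exactly $|P_T|$.

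For integers $r\ge0$ put $b(r)=2^{\fl{r/2}}\fl{r/2}!$. Define
\[
M(N)=b(N-3)\qquad\text{for $N=7$ and for $N\ge9$,}
\]
and define the five remaining values by the following table.
\[
\begin{array}{c|ccccccccccc}
N&3&4&5&6&7&8&9&10&11&12&13\\ \hline
M(N)&2&4&6&8&8&32&48&48&384&384&3840
\end{array}
\]
We prove:

\begin{thm}\label{main}
Let $N\ge3$ and let $T$ be an $\R$-tree with a minimal free isometric action of $F_N$ with dense orbits. Then $|P_T|\le M(N)$, so that $\Stab([T])$ has a cyclic subgroup of index at most $M(N)$.

For every $N\ge3$ there is such a tree for which $\Stab([T])$ is infinite and has no cyclic subgroup of index less than $M(N)$.
\end{thm}

Thus the correct bound is, up to an exponential factor, the square root of the earlier one. In rank two there are no free trees with dense orbits. Neither hypothesis on $T$ can be omitted: the rose shows this for density, and without freeness $P_T$ may be infinite.

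The obvious symmetric examples are not extremal. Gluing $N/3$ copies of a rank three tree at a point, in the manner of the ``double'' considered in \cite{KL}, produces groups of order $2^{N/3}(N/3)!$. Our examples instead permute free factors of rank two, although such a factor cannot carry a free tree with dense orbits on its own.

The bound also has a version in which no tree appears. Recall that $\phi\in\Out(F_N)$ is \emph{atoroidal} if no positive power of $\phi$ fixes a nontrivial conjugacy class, and is an \emph{iwip} if no positive power fixes the conjugacy class of a nontrivial proper free factor.

\begin{thm}\label{ator}
For $N\ge3$, the largest order of a finite subgroup of $\Out(F_N)$ that is normalized by an atoroidal element is $M(N)$.
\end{thm}

Bestvina, Feighn and Handel \cite{BFH} showed that the forward limit tree $T_+(\phi)$ of an iwip has virtually cyclic projective stabilizer. For these trees we obtain a bound of Hurwitz type.

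\begin{thm}\label{iwip}
Let $\phi\in\Out(F_N)$ be an atoroidal iwip. Then $\Stab([T_+(\phi)])$, and hence the centralizer of $\phi$, has a cyclic subgroup of index at most $\frac32(N-1)$. For every $N\ge5$ with $N\equiv1\pmod4$ there is such a $\phi$ with $|P_{T_+(\phi)}|=\frac32(N-1)$.
\end{thm}

The later work on these groups that we know of is qualitative. Guirardel and Levitt have announced a description of stabilizers of trees that need not be free; see \cite[Theorem~3.2]{Ho}, and \cite[Theorem~5.4]{HW} for a proof in the mixing case. We do not treat such trees here. Centralizers of atoroidal elements are virtually abelian \cite{FH}, and all centralizers in $\Out(F_N)$ are of type VF \cite{AGHW}. Boutin \cite{Bo} characterized the finite subgroups that have finite centralizer. The closest quantitative results are \cite{WZ} and Zimmermann's bound $6(N-1)$ for groups acting on graphs with trivial edge stabilizers and without inversions \cite[Theorem~6]{Zi}.

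Here is an outline of the argument. As in \cite{WZ,Zi}, we realize a finite group on a graph, and then pass to edge stabilizers and count Euler characteristics. The new input, in Section~\ref{sec:layers}, is a pair of restrictions imposed by the tree or by the atoroidal element. A component of a fixed subgraph that contains an edge has rank at least three. Moreover, each step down in the chain of edge stabilizers needs at least two orbits of edges, and so uses up at least two units of Euler characteristic. Section~\ref{sec:upper} turns this into the upper bound. The extremal trees are built in Section~\ref{sec:examples}, by counting illegal turns in the manner of \cite{BH}. Theorem~\ref{iwip} is proved in Section~\ref{sec:iwip}.

\section{Preliminaries}

We write $F=F_N$ and identify $F$ with the group of inner automorphisms. As usual $\cvn$ is the space of minimal free discrete $F$-trees and $\cvnbar$ is its closure, which contains every minimal free $F$-tree. Arcs are always nondegenerate. Besides the result of \cite[Theorem~4.4]{KL} recalled above, we use the following facts.

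\begin{enumerate}
\item[(F1)] If $T\in\cvnbar$ and $T\Phi=\lambda T$ for some $\Phi\in\Aut(F)$, there is a unique homothety $H_\Phi$ of $T$ of ratio $\lambda$ with $H_\Phi(gx)=\Phi(g)H_\Phi(x)$. The assignment $\Phi\mapsto H_\Phi$ is an action extending that of $F$ \cite[\S3]{KL}.
\item[(F2)] If $T\in\cvnbar$ is free with dense orbits, there are trees $T_0\in\cvn$ of arbitrarily small covolume with equivariant maps $T_0\to T$ that are isometric on edges \cite[Proposition~2.2]{LL}.
\item[(F3)] A minimal free action of a free group of rank at most two on an $\R$-tree is discrete \cite{Ha,CV}.
\item[(F4)] Let $\phi$ be an atoroidal iwip. Let $T_0$ be the universal cover of a train track representative with its Perron--Frobenius metric, and let $\lambda$ be its eigenvalue. Then $\lambda^{-m}T_0\phi^m$ converges to a free tree $T_+(\phi)$. Up to scale it is the only $T\in\cvnbar$ with $T\phi=\lambda'T$ for some $\lambda'>1$ \cite{BH,GJLL,LL}.
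\end{enumerate}

An arc $J\subseteq T$ is \emph{wandering} for a group of isometries if $gJ\cap J$ has at most one point for every $g\ne1$ in that group.

\begin{lem}\label{wander}
A free tree $T\in\cvnbar$ with dense orbits has no arc that is wandering for $F$.
\end{lem}

\begin{proof}
Let $J$ be wandering and take $T_0\to T$ as in (F2), of covolume less than the length of $J$. The map is onto by minimality, so $J$ can be cut into finitely many subarcs, each lying in the image of an edge. Translate these subarcs into the images of representatives of the orbits of edges. The translates have disjoint interiors, so the length of $J$ is at most the covolume, a contradiction.
\end{proof}

\begin{conv}\label{conv}
Let $P\le\Out(F)$ be finite, let $E\le\Aut(F)$ be its preimage, and let $\pi:E\to P$ be the projection. It is injective on finite subgroups. For finite $C\le E$ we write $Z(C)$ for its centralizer in $F$ and $\mathcal N(C)$ for its normalizer in $E$. Since $gcg\inv$ and $c$ have the same image in $P$ for $g\in F$, we have:
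\begin{equation}\label{cent}
\text{if $g\in F$ and $C$, $gCg\inv$ lie in one finite subgroup, then $g\in Z(C)$.}
\end{equation}
The group $E$ acts cocompactly, without inversions and with finite stabilizers on a simplicial tree \cite{KPS}. We fix such a tree $S$ with the least number of orbits of edges. Then $P$ acts faithfully on the graph $\Gamma=S/F$, which has rank $N$. Fixed point sets in $S$ and $\Gamma$ are denoted by superscripts.
\end{conv}

Let $e=uv$ be an edge of $S$ with $E_e=E_u$. Then $v=tu$ for some $t\in E$, as otherwise the orbit of $e$ could be collapsed. Hence $E_u=E_e=E_v$, and $t$ normalizes this group. The element $t$ has infinite order because it moves a vertex an odd distance. Following the path from $u$ to the fixed vertex of any finite overgroup of $E_u$, we also see that \emph{the vertex stabilizers of $S$ are exactly the maximal finite subgroups of $E$}.

For finite $C\le E$, the graph $S^C/Z(C)$ embeds in $\Gamma$ by \eqref{cent}. Its image is a component of $\Gamma^{\pi(C)}$, with fundamental group $Z(C)$. In this way the components of $\Gamma^H$, for $H\le P$, correspond to the $F$-conjugacy classes of \emph{lifts} of $H$, that is, of finite subgroups of $E$ with image $H$.

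We will often use the following elementary inequality for subgraphs of $\Gamma$:
\begin{equation}\label{euler}
\text{if $X\subseteq X'$ and no component of $X'$ is a tree, then $\chi(X')\le\chi(X)$.}
\end{equation}

\section{Fixed subgraphs, bases and layers}\label{sec:layers}

\begin{defn}
A finite subgroup $P\le\Out(F)$ is \emph{admissible} if one of the following holds:
\begin{enumerate}
\item[(T)] $P\le P_T$ for a free tree $T\in\cvnbar$ with dense orbits;
\item[(A)] $P$ commutes with an atoroidal element $\phi$.
\end{enumerate}
\end{defn}

Subgroups of admissible groups are admissible. In this section and the next, $P$ is admissible and we use Convention~\ref{conv}.

In case (T), the group $E$ acts isometrically on $T$ by (F1), with finite point stabilizers. A finite subgroup $C\le E$ has a nonempty closed fixed subtree $Y(C)\subseteq T$. Two finite subgroups that generate an infinite group have disjoint fixed subtrees.

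\begin{lem}\label{lemT}
Assume {\rm(T)}, and let $C\le E$ be finite with $Y(C)$ not a point. Then:
\begin{enumerate}
\item No arc of $Y(C)$ is wandering for $Z(C)$.
\item $Y(C)$ lies in every nonempty closed $Z(C)$-invariant subtree of $T$.
\item $\mathcal N(C)/C$ has no free subgroup of finite index and of rank at most two. In particular $Z(C)\ne1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $g\in F$ and $gY(C)$ meets $Y(C)$, then $g\in Z(C)$ by \eqref{cent}. So such an arc would be wandering for $F$, contrary to Lemma~\ref{wander}.

(2) Otherwise some arc $J\subseteq Y(C)$ misses the invariant subtree $Y'$. If $g\in Z(C)$ and $gJ$ meets $J$, then $g$ fixes the projection of $J$ to $Y'$, so $g=1$. This contradicts (1).

(3) Such a subgroup is commensurable with $Z(C)$ and acts freely on $Y(C)$. By (F3), either $Z(C)=1$ or $Z(C)$ acts freely and discretely on its minimal subtree in $Y(C)$. Both possibilities contradict (1).
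\end{proof}

In case (A), representatives of $\phi$ normalize $E$ and act trivially on $P$. There are finitely many $F$-conjugacy classes of finite subgroups of $E$. So for each finite $C\le E$ we may choose $\Psi\in\Aut(F)$ that represents a positive power of $\phi$ and normalizes $C$.

\begin{lem}\label{lemA}
Assume {\rm(A)}, and let $C$ and $\Psi$ be as above. Then:
\begin{enumerate}
\item Let $\mathcal X$ be a set of pairs of finite subgroups of $E$, each pair generating an infinite group. If $\mathcal X$ is $\Psi$-invariant and meets only finitely many $F$-conjugacy classes of pairs, then $\mathcal X$ is empty.
\item If $Z(C)\ne1$, then $\mathcal N(C)/C$ has no free subgroup of finite index and of rank at most two.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $(A,B)\in\mathcal X$, some $g\Psi^m$ with $g\in F$ and $m\ge1$ normalizes both $A$ and $B$. It acts trivially on $P$, so it centralizes $A$ and $B$. It therefore fixes the nontrivial group $F\cap\langle A,B\rangle$ pointwise. This is impossible, as $\phi$ is atoroidal.

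(2) Such a subgroup has rank one or two, and is preserved by a power of $\Psi$. A further power fixes the conjugacy class of a generator, or of the commutator of a basis. Some power $z\ne1$ of this element lies in $Z(C)$. The conjugacy class of $z$ in $\mathcal N(C)/C$ is a finite union of $Z(C)$-conjugacy classes. So the class of $z$ in $F$ is $\phi$-periodic, a contradiction.
\end{proof}

\begin{prop}\label{rank3}
If a subgroup $C\le E$ fixes an edge of $S$, then $\mathcal N(C)/C$ has no free subgroup of finite index and of rank at most two. In particular, for $H\le P$, every component of $\Gamma^H$ that contains an edge has rank at least three.
\end{prop}

\begin{proof}
Let $C$ fix $e=uv$. By the two lemmas it suffices to show that $Y(E_e)$ is not a point in case (T), and that $Z(E_e)\ne1$ in case (A). Both are clear if $E_e=E_u$, since $E_e$ is then normalized by an element of infinite order.

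Otherwise $E_u$ and $E_v$ are distinct maximal finite subgroups, and so generate an infinite group. In case (T), $Y(E_e)$ contains the disjoint sets $Y(E_u)$ and $Y(E_v)$. In case (A), suppose that $Z(E_e)=1$. Then $S^{E_e}$ is finite, so only finitely many maximal finite subgroups contain $E_e$. The set of pairs of distinct such subgroups contradicts Lemma~\ref{lemA}(1).
\end{proof}

\begin{defn}\label{layer}
Let $e$ be an edge of $\Gamma$ and let $\Delta$ be the component of $\Gamma^{P_e}$ containing $e$.

(a) We call $\Delta$ a \emph{base} if all its edges have stabilizer $P_e$. We then put $\Delta_0=\emptyset$.

(b) Let $R\triangleleft P$. We call $\Delta$ a \emph{layer over $R$} if $R$ does not fix $e$, if $R$ fixes some edge of $\Delta$, and if all edges of $\Delta$ not fixed by $R$ have stabilizer $P_e$. We then let $\Delta_0$ be the union of the closed edges of $\Delta$ fixed by $R$.

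In both cases the stabilizer $P_\Delta$ of $\Delta$ normalizes $P_e$, and an edge of $\Delta$ outside $\Delta_0$ lies in no other translate of $\Delta$. We put
\[
w(\Delta)=[P_\Delta:P_e],\qquad r(\Delta)=\chi(\Delta_0)-\chi(\Delta).
\]
Let $C\le E$ be the stabilizer of a lift of $e$, and put $G_\Delta=\mathcal N(C)/C$. Then $\pi(\mathcal N(C))=P_\Delta$, so $Z(C)$ embeds in $G_\Delta$ with index $w(\Delta)$.
\end{defn}

Put $h(a)=2\fl{3(a-1)/4}$, the largest even integer not exceeding $\frac32(a-1)$. For $a=3,\dots,10$ its values are $2,4,6,6,8,10,12,12$. The next proposition is the heart of the upper bound.

\begin{prop}\label{key}
Let $\Delta$ be a base or a layer, and write $w=w(\Delta)$ and $r=r(\Delta)$.
\begin{enumerate}
\item If $\Delta$ is a layer, then $r\ge2$ and $w\le2\fl{r/2}$.
\item If $\Delta$ is a base of rank $a$, then $w\le h(a)$. If $w$ is odd, then $w\le a-1$. If $w=\frac32(a-1)$, then $G_\Delta\cong\Z/2*\Z/2*\Z/3$.
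\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ be as in Definition~\ref{layer} and write $G=G_\Delta$. It acts on the tree $S^C$, the universal cover of $\Delta$.

\smallskip\noindent\emph{Step 1: a free splitting of $G$.}
If $\Delta$ is a layer over $R$, call $D\le E$ \emph{special} if it is a lift of $R\,\pi(C)$ with $C\le D$ and $Z(D)\ne1$. If $\Delta$ is a base, no subgroup is special. The trees $S^D$, for $D$ special, are the components of the preimage of $\Delta_0$ in $S^C$. Every other edge of $S^C$ has stabilizer exactly $C$.

Collapse each $S^D$ to a \emph{special} vertex. We get a $G$-tree with trivial edge stabilizers, in which the special vertices have infinite stabilizers and the others have finite stabilizers. As long as the quotient graph has an edge joining two distinct vertices, one of them with trivial group, collapse it. These collapses do not change the collection of nontrivial vertex stabilizers. Call the resulting tree $\Sigma$. Either $G$ is free and $\Sigma/G$ has a single vertex, with trivial group, or all vertex stabilizers of $\Sigma$ are nontrivial.

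In the latter case we attach to each vertex $v$ of $\Sigma$ a finite group $D_v\supsetneq C$. It is the special subgroup if $v$ is special, and the preimage of $G_v$ in $\mathcal N(C)$ if not. For non-special $v$ the tree $S^{D_v}$ is a single vertex, lying in no $S^D$ with $D$ special. So the trees $S^{D_v}$ are pairwise disjoint, and
\begin{equation}\label{infinite}
\langle D_u,D_v\rangle\text{ is infinite whenever }u\ne v.
\end{equation}
In case (A), the automorphism $\Psi$ chosen for $C$ permutes the special subgroups.

\smallskip\noindent\emph{Step 2: $\Sigma$ is not a point.}
Suppose that it is. Since $G$ is infinite by Proposition~\ref{rank3}, there is exactly one special subgroup $D$, and $\mathcal N(C)$ normalizes it. As $S^C\ne S^D$, some maximal finite subgroup $B$ contains $C$ but not $D$. For any such $B$ the group $\langle B,D\rangle$ is infinite.

In case (T), $Y(C)$ contains the disjoint sets $Y(B)$ and $Y(D)$, while $Y(C)\subseteq Y(D)$ by Lemma~\ref{lemT}(2). This is absurd. In case (A), the groups $B$ are stabilizers of vertices of $S^C$, so they form finitely many $Z(C)$-orbits. The set of all the pairs $(B,D)$ then contradicts Lemma~\ref{lemA}(1).

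\smallskip\noindent\emph{Step 3: $\Sigma/G$ has at least two edges.}
Suppose that it has exactly one. Since $G\not\cong\Z$ by Proposition~\ref{rank3}, all vertex stabilizers are nontrivial.

Assume (A). The automorphism of $G$ induced by $\Psi$ permutes the stabilizers of special vertices. It also permutes the other vertex stabilizers, which are the maximal finite subgroups not contained in the former. A one-edge splitting over the trivial group with nontrivial vertex groups is the only reduced tree with its elliptic subgroups \cite{Le}. Hence $\Psi$ induces an automorphism of $\Sigma$, and it preserves the set of pairs $(D_u,D_v)$ with $u,v$ adjacent. These pairs form finitely many $Z(C)$-orbits, which contradicts \eqref{infinite} and Lemma~\ref{lemA}(1).

Assume (T). The closed subtrees $Y_v=Y(D_v)$ of $Y(C)$ are pairwise disjoint by \eqref{infinite}. We claim that $G_v$ permutes the components of $Y(C)\smallsetminus Y_v$ freely. If not, some finite group $C'\supsetneq C$ fixes an arc $J$ that meets $Y_v$ in exactly one endpoint. By Lemma~\ref{lemT}(3) we have $Z(C')\ne1$, so $S^{C'}$ contains an edge. All its edges have stabilizer larger than $C$, so $S^{C'}\subseteq S^D$ for a special $D$. Then $Z(C')\le Z(D)$ by \eqref{cent}, and Lemma~\ref{lemT}(2) gives $J\subseteq Y(C')\subseteq Y(D)$. So $Y(D)$ meets $Y_v$. This forces $D=D_v$ and $J\subseteq Y_v$, a contradiction which proves the claim.

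For an oriented edge $uv$ of $\Sigma$, let $J_{uv}$ be the bridge from $Y_u$ to $Y_v$. All these bridges have the same length $\ell>0$. Suppose that $v\ne v'$ and that $J_{uv}$ and $J_{uv'}$ enter the same component of $Y(C)\smallsetminus Y_u$, so that they start at the same point $x$. By the claim, the oriented edges $uv$ and $uv'$ lie in different orbits. So some $t\in G$ carries $v'u$ to $uv$, and
\[
J_{uv}=[x,tx],\qquad J_{uv'}=[x,t\inv x].
\]
The element $t$ moves $u$ to an adjacent vertex. It thus has infinite order and is hyperbolic on $Y(C)$, so the two bridges overlap in length $(\ell-\|t\|)/2$. By the claim there are only finitely many orbits of such pairs of edges. Hence all these overlaps are at most some $\delta<\ell/2$.

Given a reduced edge path in $\Sigma$, concatenate its bridges, joining them by segments in the trees $Y_v$. The cancellation at each junction is at most $\delta$. So the middle parts of the bridges, of length $\ell-2\delta$, occur consecutively along a geodesic. Any two edges of $\Sigma$ lie on a reduced path, and edge stabilizers are trivial. Therefore the middle part of a bridge is wandering for $G$, contrary to Lemma~\ref{lemT}(1).

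\smallskip\noindent\emph{Step 4: counting.}
Let $m\ge2$ be the number of edges of $\Sigma/G$, and let $g_1,\dots,g_j$ be the orders of the groups at its non-special vertices. Each $g_i$ divides $w$. Counting the edges and vertices of $\Delta$ outside $\Delta_0$ gives
\[
r=w\Big(m-\sum_{i=1}^j\frac1{g_i}\Big),
\]
since the collapses in Step~1 leave the right side unchanged.

For a layer there is a special vertex, so $j\le m$ and every $g_i\ge2$. Hence $r\ge m(w-\fl{w/2})\ge2\lceil w/2\rceil$, which gives (1).

For a base, $r=a-1$ and $j\le m+1$. The factor in parentheses is at least $1$ if $G$ is free, if $m\ge3$, or if $j\le2$. In the remaining case $G$ is a free product of three finite groups, and the factor is $2-\frac1{g_1}-\frac1{g_2}-\frac1{g_3}$. The triple $(2,2,2)$ is excluded by Proposition~\ref{rank3}, since $\Z/2*\Z/2*\Z/2$ contains $F_2$ with index two. So the factor is at least $\frac23$, with equality only for $(2,2,3)$, and it is at least $1$ when $w$ is odd. As $a-1\le h(a)$ for $a\ge3$, this gives (2).
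\end{proof}

\section{Proof that admissible groups have order at most $M(N)$}\label{sec:upper}

For $H\le P$ let $U(H)$ be the union of the components of $\Gamma^H$ that contain an edge, and put
\[
\rho(H)=\chi(U(H))-\chi(\Gamma)\ge0 .
\]
By Proposition~\ref{rank3}, $\rho(H)=N-1-\sum(\operatorname{rank}Z(\widetilde H)-1)$. The sum is over the $F$-conjugacy classes of lifts $\widetilde H$ of $H$ with $Z(\widetilde H)\ne1$, and $U(H)\ne\emptyset$ exactly when there is such a lift. So $\rho(H)$ and the condition $U(H)\neq\emptyset$ depend only on $H$, and not on $P$ or $\Gamma$. We also note that $b$ is nondecreasing, and that
\[
b(p)b(q)\le b(p+q),\qquad b(r)=2\fl{r/2}\,b(r-2)\quad(r\ge2).
\]

\begin{lem}\label{orbit}
Let $\Delta$ be a layer over $R$, defined by an edge $e$. Then $[P:P_e]\le2\fl{\rho(R)/2}$.
\end{lem}

\begin{proof}
Let $c=[P:P_\Delta]$, and let $U'$ be the union of $U(R)$ and the $c$ translates of $\Delta$. Outside $\Delta_0$ the graph $\Delta$ has $r=r(\Delta)$ more edges than vertices, and these edges lie neither in $U(R)$ nor in another translate. Hence $\chi(\Gamma)\le\chi(U')\le\chi(U(R))-cr$, that is, $cr\le\rho(R)$. By Proposition~\ref{key}(1) we get $[P:P_e]=c\,w(\Delta)\le2c\fl{r/2}\le2\fl{\rho(R)/2}$.
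\end{proof}

\begin{prop}\label{relative}
If $P$ is admissible and $U(P)\ne\emptyset$, then $|P|\le b(\rho(P))$.
\end{prop}

\begin{proof}
We use induction on $|P|$, and may assume $P\ne1$. Write $U=U(P)$ and $\rho=\rho(P)$. Among the edges not fixed by $P$ choose one, $e$, with maximal stabilizer. The component $\Delta$ of $\Gamma^{P_e}$ containing $e$ is then a base or a layer over $P$. Put $r=r(\Delta)\ge2$. Since $U(P_e)\supseteq U\cup\Delta$ and $\chi(U\cup\Delta)\le\chi(U)-r$, inequality \eqref{euler} gives $\rho(P_e)\le\rho-r$. By induction,
\[
|P|\le[P:P_e]\;b(\rho-r).
\]
If $\Delta$ is a layer, Lemma~\ref{orbit} gives $|P|\le2\fl{\rho/2}\,b(\rho-2)=b(\rho)$.

Suppose that $\Delta$ is a base of rank $a=r+1$, with $c$ translates. These translates and $U$ are pairwise edge-disjoint, so $ca\le N-b_1(U)\le\rho$, where $b_1$ is the first Betti number. Also $[P:P_e]\le c\,h(a)$. For $a=3,4$ we have $h(a)=2\fl{a/2}$, so $[P:P_e]\le2\fl{\rho/2}$ and we conclude as before. For $a\ge5$ we have $r\ge4$ and $m=\fl{\rho/2}\ge2$, and
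\[
[P:P_e]\le\tfrac32\rho\le\tfrac32(2m+1)\le2m(2m-2)=b(\rho)/b(\rho-4).\qedhere
\]
\end{proof}

The five exceptional ranks come from the following arithmetic. Put $M'(10)=72$ and $M'(n)=M(n)$ for $n\ne10$.

\begin{lem}\label{arith}
For integers $a,p,q\ge3$ and $\nu\ge1$ we have
\[
\nu!\,h(a)^\nu\le M'(\nu a)\qquad\text{and}\qquad M'(p)M'(q)\le M(p+q).
\]
\end{lem}

\begin{proof}
For $\nu=1$ the first inequality is immediate. For $\nu=2$ and $a=3,4,5$ the left side is $8,32,72$. For $\nu=2$ and $a\ge6$ it is at most $\frac92(a-1)^2\le2^{a-2}(a-2)!=M(2a)$. For $\nu=3$ and $a=3,4,5$ it is $48,384,1296$, against $48,384,46080$.

In all other cases put $n=\nu a$. Then $n\ge12$ and $M'(n-a)=b(n-a-3)$. Passing from $\nu-1$ to $\nu$ multiplies the left side by $\nu h(a)$ and the right side by $b(n-3)/b(n-a-3)$. For $a=3$ the first factor is $2n/3$ and the second is at least $n-4$. For $a\ge4$ the first is at most $3n/2$ and the second is at least $(n-4)(n-6)$. So the first inequality follows by induction.

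For the second, note that $M'(q)\le b(q)$. If $M'(p)=b(p-3)$, the product is therefore at most $b(p+q-3)\le M(p+q)$. By symmetry there remain $p,q\in\{3,4,5,6,8,10\}$. For $p+q=6,\dots,12$ the largest products are $4,8,16,24,36,64,128$. For $p+q\ge13$ the product is less than $M(13)$, except for $72^2<M(20)$.
\end{proof}

\begin{thm}\label{upper}
If $P\le\Out(F_N)$ is admissible, then $N\ge3$ and $|P|\le M(N)$.
\end{thm}

\begin{proof}
Proposition~\ref{rank3}, applied to the trivial subgroup, gives $N\ge3$. Distinct bases of $\Gamma$ have no edge in common. Every component of a fixed subgraph that contains an edge contains a base: choose in it an edge with maximal stabilizer. Let $R\triangleleft P$ be the pointwise stabilizer of the union of all bases.

\smallskip\noindent\emph{Case 1: $R\ne1$.}
Among the edges not fixed by $R$ choose one, $e$, with maximal stabilizer. The component $\Delta$ of $\Gamma^{P_e}$ containing $e$ contains a base, so it is a layer over $R$. The components of $U(R)$ and of $\Delta_0$ have rank at least three. Hence $\rho(R)\le N-3$, and
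\[
\chi(U(P_e))\le\chi(\Delta)=\chi(\Delta_0)-r(\Delta)\le-4,
\]
so that $\rho(P_e)\le N-5$. Lemma~\ref{orbit} and Proposition~\ref{relative} now give
\[
|P|\le2\fl{(N-3)/2}\;b(N-5)=b(N-3)\le M(N).
\]

\smallskip\noindent\emph{Case 2: $R=1$.}
Let the $i$-th orbit of bases consist of $\nu_i$ bases of rank $a_i$. They are edge-disjoint, so $\sum\nu_ia_i\le N$. The group $P$ acts faithfully on their union, so Proposition~\ref{key}(2) gives
\[
|P|\le\prod_i\nu_i!\,h(a_i)^{\nu_i}.
\]
The function $M$ is nondecreasing, $72\le M(11)$, and $h(10)\le M(10)$. So Lemma~\ref{arith} gives $|P|\le M(N)$, unless $N=10$ and there are exactly two bases $\Delta_1,\Delta_2$, of rank five and interchanged by $P$.

In that situation let $Q$ be the pointwise stabilizer of $\Delta_1$ and put $w=w(\Delta_1)=w(\Delta_2)$. Then $|P|=2w|Q|$, and $|Q|$ divides $w$ because $Q$ acts faithfully on $\Delta_2$. Suppose that $|P|>48$. Since $w\le6$ and $w\ne5$, we get $w=|Q|=6$ and $G_{\Delta_2}\cong\Z/2*\Z/2*\Z/3$. The ranks of $\Delta_1$ and $\Delta_2$ add up to that of $\Gamma$, so $\Delta_2$ has a unique vertex nearest to $\Delta_1$. This vertex is fixed by $Q$. Hence $G_{\Delta_2}$ has a subgroup of order $6$, which is false.
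\end{proof}

This proves the upper bound in Theorem~\ref{main}. It also proves the one in Theorem~\ref{ator}, since a finite group normalized by $\phi$ commutes with a positive power of $\phi$.

\section{Free trees with large stabilizers}\label{sec:examples}

All but one of our basic examples come from a single construction. Let $A$ be a group, let $\beta\in\Aut(A)$, and let $g\in A$ satisfy $\beta(g)\ne g\inv$; in particular $g\ne1$. For $k\ge1$ put
\[
K=A*\langle s_1\rangle*\langle t_1\rangle*\dots*\langle s_k\rangle*\langle t_k\rangle,\qquad s_i^2=t_i^2=1,
\]
and define $\Phi\in\Aut(K)$ by
\[
\Phi|_A=\beta,\qquad\Phi(t_i)=s_i,\qquad\Phi(s_i)=s_i\,g\,t_i\,g\inv s_i .
\]
An element of $K$ that is not conjugate into a factor is conjugate to a \emph{reduced cyclic word} $z_1a_1\cdots z_na_n$ with $n\ge1$. Here the \emph{letters} $z_j$ are among the $s_i$ and $t_i$, the \emph{syllables} $a_j$ lie in $A$, and $a_j\ne1$ whenever $z_j=z_{j+1}$, indices being read modulo $n$. The syllable $a_j$ is \emph{illegal} if $a_j=1$ and $\{z_j,z_{j+1}\}=\{s_i,t_i\}$ for some $i$. The word is \emph{legal} if it has no illegal syllable.

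\begin{lem}\label{legal}
Applying $\Phi$ to a legal word causes no cancellation and gives a legal word. For every reduced cyclic word $W$, the word $\Phi^m(W)$ is legal for all large $m$.
\end{lem}

\begin{proof}
Let $I(W)$ be the number of illegal syllables. Dropping the index $i$ and writing $\tau=gtg\inv$, we have $\Phi(s)=s\tau s$, $\Phi(t)=s$, and for $n\ge1$
\begin{align*}
\Phi((st)^n)&=(s\tau)^n,&\Phi((st)^ns)&=(s\tau)^{n+1}s,\\
\Phi((ts)^n)&=(\tau s)^n,&\Phi((ts)^nt)&=(\tau s)^{n-1}\tau .
\end{align*}
If all syllables are illegal, then $W=(st)^n$ and $\Phi(W)$ is legal. Otherwise cut $W$ at its legal syllables into \emph{runs}, each an alternating word in one pair $s_i,t_i$. Call an end of a run \emph{exposed} if the run has at least two letters and the letter at that end is $t_i$. The image of a run is reduced and has no illegal syllable inside it. It has $\tau$ at the exposed ends and $s$ at the others.

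Let $a$ be the syllable between two consecutive runs. If the runs have the same index, then $a\ne1$. According as neither, the left, the right, or both of the adjacent ends are exposed, the corresponding junction in $\Phi(W)$ reads
\[
s\cdot\beta(a)\cdot s,\qquad t\cdot g\inv\beta(a)\cdot s,\qquad s\cdot\beta(a)g\cdot t,\qquad t\cdot g\inv\beta(a)g\cdot t .
\]
So no further cancellation occurs, and an illegal syllable can arise only at a junction with exactly one exposed end. This proves the first assertion. A run of $l$ letters contains $l-1$ illegal syllables and has at most $l-1$ exposed ends. Hence $I(\Phi(W))\le I(W)$, and equality forces the following:
\begin{enumerate}
\item[(i)] every run is $s$, $t$, $st$, $ts$ or $tst$;
\item[(ii)] every exposed end produces an illegal syllable. In particular, a syllable $a$ following an exposed end has $\beta(a)=g$, and one preceding an exposed end has $\beta(a)=g\inv$.
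\end{enumerate}

Suppose that $I(W)=I(\Phi(W))=I(\Phi^2(W))>0$, so that (i) and (ii) hold for both $W$ and $\Phi(W)$. A run $tst$ of $W$ would give a run of $\Phi(W)$ containing $sts$, against (i). A run $ts$ of $W$ has image $gtg\inv s$. By (ii), its letter $t$ is an exposed end of a run of $\Phi(W)$, and it is followed by the syllable $g\inv$. Then (ii) for $\Phi(W)$ gives $\beta(g\inv)=g$, which we excluded. A run $st$ is ruled out symmetrically. So $I(W)=0$, a contradiction. Thus $I$ decreases to zero under iteration.
\end{proof}

Put $\mu=1+\sqrt2$, so that $\mu^2=2\mu+1$. If $s_i$ is given weight $\mu$ and $t_i$ weight $1$, then $\Phi$ multiplies the total weight of a legal word by $\mu$.

\begin{prop}\label{examples}
For every $N\ge3$ there are a free tree $T\in\cvnbar$ and $\phi\in\Out(F_N)$ such that $T\phi=\lambda T$ for some $\lambda>1$, and $|P_T|\ge M(N)$.
\end{prop}

\begin{proof}
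Suppose that $T_0\in\cvn$, and that $\lim_m\lambda^{-m}\|\phi^m(x)\|_{T_0}$ exists and is positive for all $x\ne1$ in $F$. Then this limit is the length function of a free tree $T\in\cvnbar$ with $T\phi=\lambda T$. We use this in (b) and (c).

\smallskip\noindent(a) \emph{$N=3$.}
Let $N\ge3$ for the moment. An automorphism whose abelianization has a Pisot eigenvalue of degree $N$ is an atoroidal iwip (compare \cite{GS}). Indeed, all its powers have irreducible characteristic polynomial, so it is an iwip. If it were not atoroidal, it would come from a surface with one boundary component \cite[Theorem~4.1]{BH}. Its spectrum would then contain $\pm1$ (non-orientable case) or be invariant under one of the maps $z\mapsto\pm1/z$ (orientable case), which is impossible. In particular, the polynomial $X^4-X^3-1$ provides an atoroidal iwip of $F_4$.

In rank three take $x\mapsto y\mapsto z\mapsto zxz$, with polynomial $X^3-2X^2-1$. It commutes with the involution inverting $x$, $y$ and $z$. By (F4) its forward limit tree is free and is fixed by this involution.

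\smallskip\noindent(b) \emph{$N=4,5$.}
Take $k=1$ and $\beta=\mathrm{id}$, and let $A=\langle g\rangle$ have order $4$ or $3$. Let $T_0$ be the Bass--Serre tree of the star with centre $A$ and leaves $\langle s\rangle,\langle t\rangle$, with edge lengths $\mu/2$ and $1/2$. The translation length of a reduced cyclic word is its total weight. By Lemma~\ref{legal}, $\lim\mu^{-m}\|\Phi^m(x)\|_{T_0}$ exists for all $x\in K$ and is positive when $x$ has infinite order. It is invariant under conjugation in $K$.

Let $F$ be the kernel of the map $K\to\Z/4$ given by $g\mapsto1$ and $s,t\mapsto2$, respectively of the map $K\to\Z/6$ given by $g\mapsto2$ and $s,t\mapsto3$. It is $\Phi$-invariant and free. Since $\chi(K)$ is $-\frac34$, respectively $-\frac23$, its rank is $4$, respectively $5$. The centralizer of $F$ in $K$ is trivial. So $K/F$ embeds in $P_T$, where $T$ is the limit tree.

\smallskip\noindent(c) \emph{$N=7$ and $N\ge9$.}
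Let $k=\fl{(N-3)/2}$ and let $B$ be free of rank $N-2k\in\{3,4\}$. Take a train track representative $X\to X$ of an atoroidal iwip of $B$, with its Perron--Frobenius metric. After passing to a power, it fixes a vertex and has eigenvalue $\lambda>\mu$. Let $\gamma$ be the automorphism induced on $B=\pi_1X$, based at that vertex, and let $|v|$ be the length of the reduced based loop representing $v\in B$. The sequence $\lambda^{-m}|\gamma^m(v)|$ is nonincreasing. By (F4), its limit $|v|_\infty$ is positive for $v\ne1$.

Choose $u\ne1$ in $B$, and put
\[
A=B\times\langle\iota\rangle\quad(\iota^2=1),\qquad\beta=\gamma\times\mathrm{id},\qquad g=\iota u .
\]
Then $\beta(g)\ne g\inv$, because $\gamma$ is atoroidal. Let $F$ be the kernel of the map $K\to\Z/2$ that kills $B$ and is nontrivial on $\iota$ and on all $s_i,t_i$. Then $F=B*\langle x_1,y_1,\dots,x_k,y_k\rangle$ is free of rank $N$, where $x_i=\iota s_i$ and $y_i=\iota t_i$, and
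\[
\Phi|_B=\gamma,\qquad\Phi(y_i)=x_i,\qquad\Phi(x_i)=x_i\,u\,y_i\,u\inv x_i .
\]
Let $Q\le\Aut(F)$ be generated by the permutations of the indices $i$, together with the $k$ involutions that invert one pair $x_i,y_i$ and fix $B$ and the other pairs. It has order $2^kk!$, embeds in $\Out(F)$, and commutes with $\Phi|_F$.

Let $T_0$ be the universal cover of $X$ with $2k$ loops $x_i,y_i$ of length one attached at the base vertex. It is fixed by $Q$. If $x\in F$ is conjugate in $K$ to a reduced cyclic word with $n$ letters and syllables $a_j\in v_j\langle\iota\rangle$, where $v_j\in B$, then $\|x\|_{T_0}=n+\sum_j|v_j|$.

Suppose that this word is legal, and let $n_l=O(\mu^l)$ be the number of letters of type $s$ in its $l$-th iterate. The $m$-th iterate has $O(\mu^m)$ letters. Its syllables are the $\beta^m(a_j)$ and, for each $l<m$, a further $2n_l$ syllables $\beta^{m-1-l}(g^{\pm1})$. Since $\lambda>\mu$, dominated convergence gives
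\[
\lim_{m\to\infty}\lambda^{-m}\|\Phi^m(x)\|_{T_0}=\sum_j|v_j|_\infty+2|u|_\infty\sum_{l\ge0}n_l\lambda^{-l-1}.
\]
This is finite, and it is positive because $n_1>0$. By Lemma~\ref{legal}, the limit exists and is positive for every $x\in F$ not conjugate into $B$. For nontrivial $x$ conjugate into $B$ the same holds by (F4). So the limit tree $T$ is free, and $Q\le P_T$.

\smallskip\noindent(d) \emph{$N=6,8$.}
For $a=3,4$, parts (a) and (b) give a free $F_a$-tree $T'$ and $\Phi\in\Aut(F_a)$ with $T'\Phi=\lambda T'$ and $\lambda>1$. They also give a group $Q\le\Aut(F_a)$ of order $2$, respectively $4$, that fixes $T'$ and commutes with $\Phi$; in (b) take $Q=A$. The homothety $H_\Phi$ has a unique fixed point $p$ in the completion of $T'$, and $Q$ fixes $p$ by (F1).

Glue copies of this completion along the orbit of $p$ to get an action of $F_a*F_a$, and let $T$ be the minimal subtree. Elements of the factors keep their translation lengths, and a cyclically alternating product $v_1\cdots v_{2n}$ has translation length $\sum_j d(p,v_jp)>0$. So $T$ is free, it is stretched by $\lambda$ under $\Phi*\Phi$, and it is fixed by $Q\wr\Z/2$. This group has order $8$, respectively $32$, and embeds in $\Out(F_{2a})$.
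\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{ator}]
The upper bounds are given by Theorem~\ref{upper}. Let $T$ and $\phi$ be as in Proposition~\ref{examples}. Then $\Stab([T])$ is infinite, so $T$ has dense orbits and $|P_T|=M(N)$. A cyclic subgroup of finite index is infinite and meets $P_T$ trivially, so its index is at least $M(N)$. Finally, $\phi$ normalizes $P_T$. It is atoroidal because it multiplies all translation lengths in the free tree $T$ by $\lambda>1$.
\end{proof}

\section{A Hurwitz bound for iwip automorphisms}\label{sec:iwip}

\begin{proof}[Proof of Theorem~\ref{iwip}]
The finite group $P=P_{T_+(\phi)}$ commutes with a positive power of $\phi$. Suppose that an edge of $S$ has stabilizer $C\ne1$. Then $Z(C)$ is the fundamental group of a subgraph of $\Gamma$, hence a free factor. It is nontrivial by Proposition~\ref{rank3}, and proper because $C$ is a nontrivial group of automorphisms. It is preserved by a representative $\Psi$ of a positive power of $\phi$, which is impossible for an iwip. So all edge stabilizers are trivial, $\Gamma$ itself is a base, and $|P|=w(\Gamma)\le\frac32(N-1)$ by Proposition~\ref{key}(2).

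Now let $N=4n+1$ with $n\ge1$. Take $K=\Z/3*\Z/2*\Z/2$, $\Phi$ and $T_0$ as in part (b) of the proof of Proposition~\ref{examples}. Map $K$ onto the dihedral group of order $6n$ by sending $s,t$ to generating reflections and $g$ to a rotation of order three. The kernel $F$ is free of rank $N$. Some power of $\Phi$ preserves $F$ and acts trivially on $K/F$; let $\phi\in\Out(F)$ be its class. As before, the limit tree $T$ is free, $\phi$ stretches it and is atoroidal, and $K/F\le P_T$ has order $\frac32(N-1)$. By (F4) it remains to prove that $\phi$ is an iwip. By \cite[Proposition~4.4]{Ka}, an atoroidal element is an iwip if it has a train track representative with primitive transition matrix and connected Whitehead graphs.

Let $\sigma$ and $\theta$ be the edges of $T_0$ from the vertex fixed by $A$ to those fixed by $s$ and $t$. Then $\Phi$ is represented by the map $f$ of $T_0$ given by
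\[
f(\theta)=\sigma,\qquad f(\sigma)=\sigma\cdot s\bar\sigma\cdot sg\theta .
\]
Up to translation, the turns crossed by the iterated images of edges are
\[
\{\bar\sigma,s\bar\sigma\},\qquad\{\bar\theta,t\bar\theta\},\qquad\{\sigma,g\theta\},\qquad\{\sigma,g\sigma\}.
\]
All are nondegenerate, so $f$ is a train track map. Since $g$ generates $A$, all Whitehead graphs are connected. They do not change when $f$ is replaced by a power.

A power of $f$ descends to a train track representative $\bar f$ of $\phi$ on $T_0/F$, which commutes with $K/F$. Fix $j\ge1$, and consider the minimal nonempty sets of edges that are invariant under $\bar f^j$. They are pairwise disjoint and are permuted by $K/F$. The transition matrix of $f$ on $T_0/K$ is primitive, so these sets cover all edges. The two edges of a turn crossed by an iterated image of an edge lie in the same set. As the Whitehead graphs are connected, there is only one set. Thus every power of $\bar f$ has irreducible transition matrix, and the transition matrix of $\bar f$ is primitive.
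\end{proof}

\begin{thebibliography}{AGHW}

\bibitem[AGHW]{AGHW} N.~Andrew, Y.~Guerch, C.~Horbez and R.~D.~Wade, \emph{Finiteness properties of centralisers in $\Out(F_N)$ and automorphisms of free-by-cyclic groups}, arXiv:2611.04581.

\bibitem[BFH]{BFH} M.~Bestvina, M.~Feighn and M.~Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. \textbf{7} (1997), 215--244.

\bibitem[BH]{BH} M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. \textbf{135} (1992), 1--51.

\bibitem[Bo]{Bo} D.~L.~Boutin, \emph{When are centralizers of finite subgroups of $\Out(F_n)$ finite?}, Contemp. Math. \textbf{250}, Amer. Math. Soc., 1999.

\bibitem[CV]{CV} M.~Culler and K.~Vogtmann, \emph{The boundary of outer space in rank two}, in: Arboreal Group Theory, Springer, 1991, 189--230.

\bibitem[FH]{FH} M.~Feighn and M.~Handel, \emph{Abelian subgroups of $\Out(F_n)$}, Geom. Topol. \textbf{13} (2009), 1657--1727.

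\bibitem[GJLL]{GJLL} D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. \textbf{93} (1998), 425--452.

\bibitem[GS]{GS} S.~M.~Gersten and J.~R.~Stallings, \emph{Irreducible outer automorphisms of a free group}, Proc. Amer. Math. Soc. \textbf{111} (1991), 309--314.

\bibitem[Ha]{Ha} N.~Harrison, \emph{Real length functions in groups}, Trans. Amer. Math. Soc. \textbf{174} (1972), 77--106.

\bibitem[Ho]{Ho} C.~Horbez, \emph{The Tits alternative for the automorphism group of a free product}, arXiv:1408.0546.

\bibitem[HW]{HW} C.~Horbez and R.~D.~Wade, \emph{Commensurations of subgroups of $\Out(F_N)$}, arXiv:1901.07433.

\bibitem[Ka]{Ka} I.~Kapovich, \emph{Algorithmic detectability of iwip automorphisms}, Bull. Lond. Math. Soc. \textbf{46} (2014), 279--290.

\bibitem[KL]{KL} I.~Kapovich and M.~Lustig, \emph{Stabilizers of $\R$-trees with free isometric actions of $F_N$}, J. Group Theory \textbf{14} (2011), 673--694; arXiv:0904.1881.

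\bibitem[KPS]{KPS} A.~Karrass, A.~Pietrowski and D.~Solitar, \emph{Finite and infinite cyclic extensions of free groups}, J. Austral. Math. Soc. \textbf{16} (1973), 458--466.

\bibitem[Le]{Le} G.~Levitt, \emph{Characterizing rigid simplicial actions on trees}, Contemp. Math. \textbf{372}, Amer. Math. Soc., 2005, 27--33.

\bibitem[LL]{LL} G.~Levitt and M.~Lustig, \emph{Irreducible automorphisms of $F_n$ have North-South dynamics on compactified outer space}, J. Inst. Math. Jussieu \textbf{2} (2003), 59--72.

\bibitem[WZ]{WZ} S.~Wang and B.~Zimmermann, \emph{The maximum order of finite groups of outer automorphisms of free groups}, Math. Z. \textbf{216} (1994), 83--87.

\bibitem[Zi]{Zi} B.~P.~Zimmermann, \emph{On upper and lower bounds for finite group-actions on bounded surfaces, handlebodies, closed handles and finite graphs}, Rend. Istit. Mat. Univ. Trieste \textbf{51} (2019), 167--179; arXiv:1604.06695.

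\end{thebibliography}

\end{document}
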